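\documentclass[12pt]{article}
\usepackage{amsmath, latexsym, amsfonts, amssymb, amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\p}{\mathbb{P}}
\newcommand{\px}{\mathbb{P}_x}
\newcommand{\e}{\mathbb{E}}
\newcommand{\ex}{\mathbb{E}_x}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\uY}{\underline{Y}}
\newcommand{\uZ}{\underline{Z}}
\newcommand{\Proof}{\noindent{\it Proof:} }
\def\QED{\hfill\vrule height 1.5ex width 1.4ex depth -.1ex \vskip15pt}

\begin{document}

\title{On continuous state branching processes near extinction: exact integral tests and iterated logarithms.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the envelopes of a continuous state branching process of unbounded variation as it dies out. We give necessary and sufficient integral tests for the upper envelope of the process, for the upper envelope of its running infimum and for its lower envelope. No regularity is required of the branching mechanism $\psi$, extinction need not occur in finite time, and the test functions are arbitrary. Laws of the iterated logarithm follow for every such $\psi$. In them, the iterated logarithm is taken of $\psi(v)/v$, where $v$ is the factor which normalises the process.
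\end{abstract}

\section{Introduction.}
This paper describes how a continuous state branching process $Y$ approaches $0$. Kyprianou and Pardo \cite{KP} studied this question for stable branching, by means of self-similarity. We treat all branching mechanisms of unbounded variation. We first fix notation and collect the standard facts that we use, and then compare our results with earlier ones. Throughout, $c$ and $C$ are positive constants whose values may change.

\subsection{Spectrally positive L\'evy processes.}
Let $X$ be a L\'evy process without negative jumps, with $\e(e^{-\lambda(X_t-X_0)})=e^{t\psi(\lambda)}$ and
\[
\psi(\lambda)=b\lambda+\beta\lambda^2+\int_{(0,\infty)}(e^{-\lambda x}-1+\lambda x)\,\Pi(\ud x),
\]
where $b,\beta\geq0$ and $\int(x\wedge x^2)\Pi(\ud x)<\infty$. The central role will be played by
\[
g(\lambda)=\frac{\psi(\lambda)}{\lambda}=b+\beta\lambda+\int_0^\infty(1-e^{-\lambda x})\Pi(x,\infty)\,\ud x
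\qquad\text{and}\qquad r(\lambda)=\log g(\lambda).
\]
{\it Our only assumption is that $X$ has unbounded variation, that is, $g(\infty)=\infty$.} The function $g$ is strictly increasing and concave, so $g(k\lambda)\leq kg(\lambda)$ for $k\geq1$. Since $(\lambda^2g')'=\lambda\psi''\geq0$, we also have
\begin{equation}\label{ginc}
v^2g'(v)\Big(\frac1v-\frac1w\Big)\leq g(w)-g(v)\leq w^2g'(w)\Big(\frac1v-\frac1w\Big),\qquad 0<v\leq w.
\end{equation}

The scale function $W$ vanishes on $(-\infty,0]$, is continuous and increasing, and has Laplace transform $1/\psi$. By Proposition III.1 in \cite{Be},
\begin{equation}\label{W}
c/g(1/z)\leq W(z)\leq C/g(1/z),\qquad z>0.
\end{equation}
The excursions of $X$ above its infimum $\underline X$, indexed by the level of $\underline X$, form a Poisson point process in which heights larger than $z$ occur at rate $W'(z)/W(z)$ (Lemma 8.2 in \cite{Ky}). Hence, for $0<y'<y$, $\epsilon>0$ and $X_0=y$,
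\begin{equation}\label{draw}
\p\big(X-\underline X\leq\underline X/\epsilon\text{ until $X$ reaches }y'\big)=\big(W(y'/\epsilon)/W(y/\epsilon)\big)^{\epsilon}.
\end{equation}

\subsection{Continuous state branching processes.}
Under $\px$, $x>0$, let $Y$ be the continuous state branching process (CB-process) with mechanism $\psi$ and $Y_0=x$, and let $(\mathcal F_t)$ be its filtration. The process $Y$ is Lamperti's time change of $X$ stopped at $0$. Writing
\[
J(v,w)=\int_v^w\frac{\ud\lambda}{\psi(\lambda)},
\]
we have $\ex(e^{-\lambda Y_t})=e^{-xu_t(\lambda)}$, where $J(u_t(\lambda),\lambda)=t$. The same equation defines $u_t(\lambda)$ for $-J(\lambda,\infty)<t<0$. We have $u_{s+t}=u_s\circ u_t$ and $u_t'(\lambda)=\psi(u_t(\lambda))/\psi(\lambda)$. For $t\geq0$ the function $u_t$ is concave and vanishes at $0$. Note that $J(0,1)=\infty$.

Let $T=\inf\{t:Y_t=0\}$. According to Grey \cite{Gr}, $Y_t\to0$ as $t\uparrow T$ almost surely. If {\it Grey's condition} $J(1,\infty)<\infty$ holds, then $T<\infty$ and $\px(T\leq t)=e^{-x\bar u_t}$, where $J(\bar u_t,\infty)=t$. Otherwise $T=\infty$. We write $\uY_t=\inf_{s\leq t}Y_s$ and $T_y=\inf\{t:Y_t\leq y\}$. For $0<y\leq x$ we have $T_y<T$ and $Y_{T_y}=y$, and $T_y\uparrow T$ as $y\downarrow0$. The abbreviation ``i.o.'' means ``for some $t<T$ arbitrarily close to $T$''.

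The restriction $b\geq0$ costs nothing. A supercritical CB-process conditioned to tend to $0$ is a CB-process with mechanism $\psi(\rho+\cdot)$, where $\rho$ is the largest root of $\psi$. In the excluded case of bounded variation, $Y$ converges almost surely after a deterministic normalisation \cite{Gr}, so the question of envelopes does not arise.

\subsection{Earlier work and summary of results.}
For $\psi(\lambda)=c_+\lambda^\alpha$, $1<\alpha\leq2$, Theorems 4--6 of \cite{KP} give an integral test for the lower envelope of $Y$ at $T$, a test for the upper envelope of $\uY$ up to a factor $1\pm\epsilon$, and laws of the iterated logarithm. They rest on the envelope results for positive self-similar Markov processes in \cite{CP,Pa1,Pa2}. The most general result known to us is due to Berzunza and Pardo \cite{BP}. Assuming that $\psi(\lambda)\lambda^{-c}$ is almost increasing on $[1,\infty)$ for some $c>1$, they prove that
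\begin{equation}\label{BPlil}
\limsup_{t\downarrow0}\frac{\bar u_t\,Y_{(T-t)-}}{\log\log\bar u_t}=1\qquad\text{a.s.},
\end{equation}
and likewise for $\uY$. They obtain the same law for $Y-\uY$ under a further hypothesis on $W$. When Grey's condition fails, the first order behaviour of $Y$ was found by Foucart and Ma \cite{FM}; see also \cite{DL}.

In Section 2 we introduce an increasing process $V$, which under Grey's condition is simply $V_t=\bar u_{T-t}$. Section 3 contains the main results, Theorems \ref{upper} and \ref{lower}. For non-decreasing $h$, they say that each event below has probability $0$ or $1$ according as the integral beside it converges or diverges:
\begin{align*}
&V_tY_t>h(V_t)\text{ i.o.},&&\int^\infty h(v)e^{-h(v)}\frac{\ud g(v)}{g(v/h(v))},&&(h\geq1),\\
&V_t\uY_t>h(V_t)\text{ i.o.},&&\int^\infty h(v)e^{-h(v)}\frac{\ud g(v)}{g(v)},&&(h\geq1),\\
&V_tY_t<h(Y_t)\text{ i.o.},&&\int_{0+}h(y)\Big(1-\frac{g(h(y)/y)}{g(1/y)}\Big)\frac{\ud y}{y},&&(h\leq1/4).
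\end{align*}
The same tests hold for arbitrary $h$, after an explicit regularisation of $h$. We deduce that $V_tY_t$, $V_t\uY_t$ and $V_t(Y_t-\uY_t)$ all have upper limit $1$ when divided by $\log\log g(V_t)$. This contains (\ref{BPlil}) and removes both hypotheses of \cite{BP}. The change of normalisation is necessary: Section 4 shows that (\ref{BPlil}) is false for general $\psi$. For the reflected process $Y-\uY$ we prove the law of the iterated logarithm only, and not an integral test.

Several tools are borrowed. The martingales $\exp\{-u_{-t}(\lambda)Y_t\}$ are Grey's \cite{Gr}. Conditioning on the extinction time goes back to Abraham and Delmas \cite{AD}, and under Grey's condition the law (\ref{marg}) below can be read off from \cite{LRY}. The independence of the increments of $y\mapsto T_y$ is exploited in \cite{BP}. Discretising logarithmic time with mesh $1/h$ is the device of Erd\H os \cite{Er}. The ingredient which allows us to dispense with regularity is Lemma \ref{flow}. It compares every CB-process with Feller's diffusion, once time is measured by $r(V_t)$.

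\section{The normalised CB-process.}

\subsection{The normalisation.}
Define
\[
\Lambda=\sup\big\{\lambda>0:u_{-t}(\lambda)Y_t\to0\text{ as }t\uparrow J(\lambda,\infty)\big\},\qquad V_t=u_{-t}(\Lambda).
\]
When Grey's condition fails, $\Lambda$ is a reparametrisation of the limit found in \cite{FM}. The next lemma is essentially known, and we include its short proof.

\begin{lemma}\label{V}
Almost surely $T=J(\Lambda,\infty)$, so that $V$ increases continuously to $\infty$ on $[0,T)$. If $\sigma$ is a stopping time, then on $\{\sigma<T\}$ the process $V_{\sigma+\cdot}$ is the process $V$ associated with the path $Y_{\sigma+\cdot}$, and given $\mathcal F_\sigma$ the variable $V_\sigma Y_\sigma$ is exponential with mean $1$.
\end{lemma}
\Proof Under Grey's condition, $u_{-t}(\lambda)Y_t$ tends to $0$ if $J(\lambda,\infty)>T$ and to $\infty$ if $J(\lambda,\infty)<T$. Thus $J(\Lambda,\infty)=T$ and $\px(\Lambda>\lambda)=e^{-\lambda x}$.

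If Grey's condition fails, the bounded martingale $\exp\{-u_{-t}(\lambda)Y_t\}$ converges for all rational $\lambda$, and its limit has mean $e^{-\lambda x}$. For $\lambda<\lambda'$,
\[
\log\frac{u_{-t}(\lambda')}{u_{-t}(\lambda)}\geq g(u_{-t}(\lambda))\,J(\lambda,\lambda')\longrightarrow\infty .
\]
The limit is therefore $1$ on $\{\lambda<\Lambda\}$ and $0$ on $\{\lambda>\Lambda\}$. Hence $\px(\Lambda>\lambda)\leq e^{-\lambda x}\leq\px(\Lambda\geq\lambda)$, and again $\Lambda$ is exponential with parameter $x$.

The remaining assertions follow from $u_{-\sigma-t}=u_{-t}\circ u_{-\sigma}$ and the strong Markov property.\QED

Set $L_y=V_{T_y}$ for $0<y\leq x$. This is non-increasing in $y$. By Lemma \ref{V}, $L_y$ depends only on the path after $T_y$, and $yL_y$ is exponential with mean $1$. Moreover, for $y'\leq y$,
\begin{equation}\label{split}
L_y=u_S(L_{y'}),\qquad\text{where }S=T_{y'}-T_y\text{ is independent of the path after }T_{y'}.
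\end{equation}

Call an event {\it terminal} if, for every $y>0$, it is determined by the path after $T_y$. The pieces of path between successive times $T_{x/n}$ are independent. So, by Kolmogorov's zero-one law, a terminal event has probability $0$ or $1$, and this does not depend on $x$. We shall combine this with the following consequence of the Kochen--Stone lemma \cite{KS}.

\begin{itemize}
\item[(KS)] Let $(A_n)$ be events with $\sum\p(A_n)=\infty$. Suppose that
\[
\p(A_n\cap A_m)\leq C\,\p(A_n)\p(A_m)+\big(\p(A_n)+\p(A_m)\big)\varepsilon_{n,m},
\]
where $\varepsilon$ is symmetric and $\sup_n\sum_m\varepsilon_{n,m}<\infty$. Then, with positive probability, infinitely many $A_n$ occur.
\end{itemize}

\subsection{Comparison with Feller's diffusion.}
For $0<v\leq w$ and $\theta>-1$, put
\[
t=J(v,w),\qquad\gamma=\frac{g(v)}{g(w)},\qquad\kappa(\theta)=\frac{u_t(w(1+\theta))}{v}-1 .
\]

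\begin{lemma}\label{flow}
We have
\[
\frac{\gamma\theta}{1+(1-\gamma)\theta}\leq\kappa(\theta)\leq\gamma\theta .
\]
In particular, $|\kappa(\theta)|\leq\gamma/(1+\theta)$ for $\theta\leq0$.
\end{lemma}
The lower bound is an equality when $\psi(\lambda)=\beta\lambda^2$.

\medskip
\Proof The concave function $u_t$ lies below its tangent at $w$, where it has value $v$ and slope $\gamma v/w$. This is the upper bound.

Next, $\chi(y)=yg(1/y)$ is concave because $g$ is. The function $F(y)=1/u_t(1/y)$ satisfies $F(y)\geq y$ and $F'=\chi(F)/\chi$. Hence $F''=\chi(F)(\chi'(F)-\chi')/\chi^2\leq0$. Its tangent at $1/w$ gives
\[
F\Big(\frac1{w(1+\theta)}\Big)\leq\frac1v\Big(1+\gamma\Big(\frac1{1+\theta}-1\Big)\Big),
\]
which rearranges to the lower bound.\QED

We also need to control the function
\[
\phi(v,k)=g(v)/g(v/k),\qquad v>0,\ k\geq1.
\]

\begin{lemma}\label{phi}
For $1\leq k\leq k'$ we have $1\leq\phi(v,k)\leq\phi(v,k')\leq(k'/k)\phi(v,k)$. For $v\leq w$,
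\[
\gamma\,\phi(w,k)\leq\phi(v,k)\leq\big(2+16k(1-\gamma)\big)\phi(w,k).
\]
\end{lemma}
\Proof Only the last inequality is not immediate. If $w\leq2v$, then $\phi(v,k)\leq2\phi(w,k)$. If $\gamma\leq1/2$, then $\phi(v,k)\leq k\leq2k(1-\gamma)$.

In the remaining case let $\epsilon=vg'(v)/g(v)$. The left side of (\ref{ginc}) gives $\epsilon\leq2(1/\gamma-1)\leq4(1-\gamma)$. The right side gives $g(v/s)\geq(1-(s-1)\epsilon)g(v)$ for $s\geq1$. Taking $s=k\wedge(1+1/(2\epsilon))$, we get $\phi(v,s)\leq2$. So $\phi(v,k)\leq2k/s\leq2+4k\epsilon$.\QED

\subsection{Transition probabilities.}
We now use $V$ as the time parameter. For $v\geq\Lambda$, let
\[
Z_v=vY_{J(\Lambda,v)},\qquad\uZ_v=v\uY_{J(\Lambda,v)}.
\]
These are the values of $V_tY_t$ and $V_t\uY_t$ when $V_t=v$.

\begin{lemma}\label{Z}
Given $\Lambda$, the process $Z$ is a time-inhomogeneous strong Markov process. For $\Lambda\leq v\leq w$ and $\theta>-1$,
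\begin{equation}\label{trans}
\e\big(e^{-\theta Z_w}\,\big|\,Z_v=z\big)=e^{-z\kappa(\theta)}\iota(\theta),\qquad
\iota(\theta)=\frac{\psi(v(1+\kappa(\theta)))}{\psi(v)}\,\frac{\psi(w)}{\psi(w(1+\theta))}.
\end{equation}
Moreover,
\begin{equation}\label{marg}
\px(\Lambda\leq v,\ Z_v\in\ud z)=g(v)e^{-z}\big(W(z/v)-W(z/v-x)\big)\ud z .
\end{equation}
\end{lemma}
\Proof On $\{t<T\}$ we have $\Lambda=u_t(V_t)$, and given $\mathcal F_t$ the variable $V_t$ is exponential with parameter $Y_t$. By a change of variables, for $t<J(\lambda,\infty)$ the law of $Y$ given $\Lambda=\lambda$ has on $\mathcal F_t$ the density
\[
\frac{Y_t\,\psi(u_{-t}(\lambda))\,e^{-u_{-t}(\lambda)Y_t}}{x\,\psi(\lambda)\,e^{-\lambda x}}
\]
with respect to $\px$. This is a Doob transform of the space-time process, and so is strong Markov. Formula (\ref{trans}) follows from $\e_y(Y_te^{-\mu Y_t})=yu_t'(\mu)e^{-yu_t(\mu)}$.

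For (\ref{marg}), let $U(\lambda)=u_{J(\lambda,v)}(v(1+\theta))$. Since $J(\lambda,U(\lambda))$ is constant, $U'=\psi(U)/\psi$. Also $U(0+)=0$ and $U(v)=v(1+\theta)$. By (\ref{trans}),
\[
\ex\big(e^{-\theta Z_v};\Lambda\leq v\big)=\frac{\psi(v)}{\psi(v(1+\theta))}\int_0^vxe^{-xU(\lambda)}U'(\lambda)\,\ud\lambda
=\frac{\psi(v)\big(1-e^{-xv(1+\theta)}\big)}{\psi(v(1+\theta))}.
\]
This is the Laplace transform of the right side of (\ref{marg}).\QED

We record some consequences. We have $\iota(\theta)=u_t'(w(1+\theta))/u_t'(w)$, the function $u_t$ is concave, and $\psi(2\lambda)\leq4\psi(\lambda)$. Hence
\begin{equation}\label{iota}
1/4\leq\iota(1)\leq1,\qquad\iota(-1/2)\leq4.
\end{equation}

Let $\Gamma_v$ be the probability law with density $g(v)e^{-z}W(z/v)$. Its Laplace transform is $\psi(v)/\psi(v(1+\theta))$, and its tail is
\[
\overline\Gamma_v(z)=e^{-z}\int_0^\infty g(v)W((z+s)/v)e^{-s}\ud s,\qquad z\in\mathbb R.
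\]
In particular $e^z\overline\Gamma_v(z)$ is non-decreasing. By (\ref{W}) and Lemma \ref{phi}, $\overline\Gamma_v(k)\leq Ce^{-k}\phi(v,k)$ for $k\geq1$. Finally,
\begin{equation}\label{tails}
\px(\Lambda\leq v,\ Z_v\geq z)\leq\overline\Gamma_v(z),\qquad\px(\Lambda\leq v,\ \uZ_v\geq z)\leq e^{-z}.
\end{equation}
The second bound holds because, for $\Lambda\leq v$ and $0<y\leq x$, we have $\uZ_v>vy$ if and only if $L_y>v$.

\section{Asymptotic behaviour at $T$.}

\subsection{The upper envelopes.}
For an arbitrary function $h:(0,\infty)\to[1,\infty]$, define
\[
h_*(v)=\inf\big\{h(w):w\geq v,\ r(w)-r(v)<1/h(w)\big\},\qquad\inf\emptyset=\infty.
\]
{\it If $h$ is non-decreasing, then $h_*=h$.} In general $h_*$ is Borel, since $\{h_*<k\}$ is a union of non-degenerate intervals. Allowing the value $\infty$ means that the process may be observed along any set of values of $V$. The integrands below are $0$ where $h_*=\infty$.

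\begin{theorem}\label{upper}
For every $x>0$ and every $h:(0,\infty)\to[1,\infty]$, the following hold.
\begin{itemize}
\item[i)] $\px(V_tY_t>h(V_t)\text{ i.o.})=0$ or $1$, according as
\[
\int^\infty h_*(v)\,e^{-h_*(v)}\,\frac{g'(v)}{g(v/h_*(v))}\,\ud v\qquad\text{is finite or infinite.}
\]
\item[ii)] $\px(V_t\uY_t>h(V_t)\text{ i.o.})=0$ or $1$, according as
\[
\int^\infty h_*(v)\,e^{-h_*(v)}\,\frac{g'(v)}{g(v)}\,\ud v\qquad\text{is finite or infinite.}
\]
\end{itemize}
\end{theorem}
\Proof We prove both parts together. Let $\Phi=\phi$ in case i) and $\Phi\equiv1$ in case ii). In both cases $\Phi$ satisfies the inequalities of Lemma \ref{phi}, and the integral is
\[
I=\int h_*e^{-h_*}\Phi(v,h_*)\,\ud r(v).
\]
Changing $h$ on a bounded set affects neither side of the statement. So we may assume that $h=\infty$ on $\{r<r_0+3\}$, where $r_0\geq0$ is some value of $r$.

A {\it cell} of level $N\in\{2,3,\dots\}$ is an interval $\{v:i/N\leq r(v)<(i+1)/N\}$ with $i\in\mathbb N$. A cell $a$ of level $N$ is {\it active} if it contains a point $w$ with $N-1\leq h(w)<N$. We then choose one such point $w_a$ and put
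\[
p_a=e^{-N}\Phi(w_a,N).
\]
All sums over $a$ are over the active cells of all levels.

\medskip\noindent{\it Step 1: $I<\infty$ if and only if $\sum p_a<\infty$.}
Suppose that $h_*(v)<\infty$. There is $w\geq v$ with $r(w)-r(v)<1/h(w)$ and $h_*(v)\leq h(w)<h_*(v)+1$. Then $w$ lies in an active cell $a$ of level $N=\lfloor h(w)\rfloor+1$. We have $h_*(v)<N<h_*(v)+2$ and $|r(v)-r(w_a)|\leq3/N$. By Lemma \ref{phi}, the integrand at $v$ is at most $CNp_a$. Hence $I\leq C\sum p_a$.

Conversely, on the window $\{v:r(w_a)-1/N<r(v)\leq r(w_a)\}$ we have $h_*(v)<N$ and $p_a\leq Ce^{-N}\Phi(v,N)$. Each $v$ lies in at most two windows of a given level. Therefore, by Lemma \ref{phi},
\[
\sum p_a\leq C\int\sum_{N>h_*(v)}Ne^{-N}\Phi(v,N)\,\ud r(v)\leq CI.
\]

\medskip\noindent{\it Step 2: the convergent case.}
Let $a=[v,w)$ be an active cell of level $N$. Let $E_a$ be the event that $\Lambda\leq v$ and $Z_s>N-1$ for some $s\in a$, with $\uZ$ in place of $Z$ in case ii). On $E_a$ let $\sigma$ be the infimum of such $s$. In both cases $Z_\sigma\geq N-1$.

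Consider the martingale $\mathcal M_s=\e(e^{-Z_w}|Z_s)$, $\sigma\leq s\leq w$. By Lemma \ref{flow} and (\ref{iota}), $\mathcal M_s\geq e^{-Z_s}/4$. For the pair $(\sigma,w)$ we have $\gamma\geq1-1/N$, so $\kappa(1)\geq\gamma/(2-\gamma)\geq1-2/N$, and hence $\mathcal M_\sigma\leq e^{3-N}$. By Doob's inequality, given $E_a$, the probability that $Z_s\leq N-6$ for some $s\in[\sigma,w]$ is at most $4e^{-3}<1/2$.

If there is no such $s$, then $Z_w\geq N-6$. In case ii) we also have $\uZ_w\geq N-6$, because $\uZ_w$ is the minimum of $(w/\sigma)\uZ_\sigma$ and $\inf_{\sigma\leq s\leq w}(w/s)Z_s$. So (\ref{tails}), the bound $\overline\Gamma_w(N-6)\leq e^6\overline\Gamma_w(N)$ and Lemma \ref{phi} give
\[
\px(E_a)\leq Ce^{-N}\Phi(w,N)\leq Cp_a .
\]
If $\sum p_a<\infty$, then almost surely only finitely many $E_a$ occur, and the event in the theorem fails.

\medskip\noindent{\it Step 3: the divergent case, choice of events.}
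Let $\sum p_a=\infty$. The cells with $r(w_a)<N$ have total weight at most $C\sum_NN^3e^{-N}$, and we discard them. Only finitely many of the remaining $w_a$ lie in any bounded set. Since $r(v)/v\to0$, after discarding finitely many more cells we have $(N+1)/w_a<x$. Define
\[
A_a=\{\Lambda\leq w_a,\ N<Z_{w_a}\leq N+1\}\qquad\text{in case i),}
\]
\[
A_a=\{N<y_aL_{y_a}\leq N+1\},\quad y_a=N/w_a,\qquad\text{in case ii).}
\]
In case ii), $A_a\cap\{\Lambda\leq w_a\}\subset\{\uZ_{w_a}>N\}$. In both cases $cp_a\leq\px(A_a)\leq Cp_a$; in case i) this follows from (\ref{marg}) and (\ref{W}). The event that infinitely many $A_a$ occur is terminal and implies the event in the theorem. It thus suffices to verify the hypothesis of (KS).

Take cells $a,a'$ of levels $N,N'$ with $w:=w_a\leq w':=w_{a'}$. Put $\gamma=g(w)/g(w')$ and $M=N\vee N'$. We claim that
\begin{align}
\px(A_a\cap A_{a'})&\leq Cp_a\exp\Big\{-\frac{N'}2+\frac{N\gamma}{1+\gamma}\Big\},\label{near}\\
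\px(A_a\cap A_{a'})&\leq Cp_ap_{a'}\qquad\text{if }\gamma\leq M^{-2}.\label{far}
\end{align}

\medskip\noindent{\it Step 4: proof of the claim in case i).}
Condition on $Z_w=z\leq N+1$, and let $\kappa$ and $\iota$ refer to the pair $(w,w')$. Lemma \ref{flow} gives $-\kappa(-1/2)\leq\gamma/(1+\gamma)$. So (\ref{near}) follows from (\ref{trans}), (\ref{iota}) and Markov's inequality for $e^{Z_{w'}/2}$.

For (\ref{far}), note that $e^{-z\kappa(\theta)}$ is the Laplace transform of a random variable $D\geq0$. Indeed, take $w'Y_t$ with $t=J(w,w')$, under $\p_{z/w}$ tilted by $e^{-w'Y_t}$. Consequently
\[
\frac{\psi(w(1+\kappa(\theta)))^{-1}}{\psi(w)^{-1}}=\int e^{-z'\kappa(\theta)}\,\Gamma_w(\ud z')
\]
is also the Laplace transform of a random variable $D'\geq0$. Formula (\ref{trans}) now says that $Z_{w'}+D'$ has the law of $D+G$, where $G$ has law $\Gamma_{w'}$ and the summands are independent.

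Since $e^s\overline\Gamma_{w'}(s)$ is non-decreasing and $\overline\Gamma_{w'}=1$ on $(-\infty,0]$,
\[
\p(Z_{w'}>N'|Z_w=z)\leq\e\,\overline\Gamma_{w'}(N'-D)\leq\overline\Gamma_{w'}(N')\,\e\,e^{D\wedge N'}.
\]
Now $D\wedge N'\leq1+(1-1/N')D$. By Lemma \ref{flow}, $\e\,e^{(1-1/N')D}\leq e^{z\gamma N'}$, and this is at most $e^2$ when $\gamma\leq M^{-2}$. This proves (\ref{far}).

\medskip\noindent{\it Step 5: proof of the claim in case ii).}
Write $y=y_a$ and $y'=y_{a'}$. If $y'\geq y$, then $N\leq N'w/w'\leq\gamma N'$. Hence $\gamma>M^{-2}$, and the right side of (\ref{near}) is at least $Ce^{-N'}$. There is then nothing to prove.

Let $y'<y$, and put $S=T_{y'}-T_y$, $\bar w=(N'+1)/y'\geq w'$ and $t=J(w,\bar w)$. On $A_a\cap A_{a'}$ we have $u_S(\bar w)\geq L_y>w$, that is, $S<t$. For $0<s\leq1$, (\ref{split}) gives
\[
\px(S<t)\,\px(L_{y'}>s\bar w)\leq\px\big(L_y>u_t(s\bar w)\big).
\]
By Lemma \ref{flow} and $g(w)/g(\bar w)\leq\gamma$, we have $u_t(s\bar w)\geq ws/(s+\gamma(1-s))$. As $S$ is independent of $A_{a'}$, we obtain
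\[
\px(A_a\cap A_{a'})\leq\exp\Big\{-N'+s(N'+1)-\frac{Ns}{s+\gamma(1-s)}\Big\}.
\]
The choice $s=1/2$ gives (\ref{near}). For $s=1/N'$ the exponent is at most $2-N'-N+\gamma NN'$, which gives (\ref{far}).

\medskip\noindent{\it Step 6: conclusion.}
Put $j=|N-N'|$ and $m=M(1-\gamma)$. We show that
\begin{equation}\label{sym}
\px(A_a\cap A_{a'})\leq C(p_a+p_{a'})\,e^{-(j+m)/10}.
\end{equation}
The exponent in (\ref{near}) is at most $(N-N')/2-N(1-\gamma)/4$. If $N\leq N'$, this is at most $-(j+m)/4$. If $N>N'$ and $j\leq m/4$, it is at most $-m/8\leq-(j+m)/10$. If $N>N'$ and $j>m/4$, we use Lemma \ref{phi} instead:
\[
p_a\leq e^{-j}(1+j)(2+16m)\,p_{a'}\leq Ce^{-(j+m)/10}p_{a'}.
\]
This proves (\ref{sym}).

Fix $a$ and $N'$, and consider the cells $a'$ of level $N'$, on either side of $a$, which are not covered by (\ref{far}). For these, $\Delta:=|r(w_{a'})-r(w_a)|<2\log M$. For each integer $k\geq0$, at most four of them satisfy $k\leq M\Delta<k+1$, and then $m=M(1-e^{-\Delta})\geq(k\wedge M)/2$. So the sum of $e^{-m/10}$ over these cells is at most
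\[
4\sum_{k\geq0}e^{-k/20}+C(M\log M)e^{-M/20}\leq C.
\]
The factor $e^{-j/10}$ is summable over $N'$, uniformly in $N$. Thus (\ref{far}) and (\ref{sym}) give the hypothesis of (KS).\QED

\subsection{The lower envelope.}
Here it is natural to let the test function depend on the level of $Y$. A monotone boundary given as a function of time is brought into this form by inversion, as in Corollary \ref{classical} below. For $y,d>0$ and $0<k\leq1$, put
\[
H(y,d)=y\,u_d(1/y),\qquad\Theta(y,k)=\frac ky\Big(1-\frac{g(k/y)}{g(1/y)}\Big).
\]
For an arbitrary function $h:(0,1]\to(0,1/4]$, define
\[
\delta(y)=J\big(h(y)/y,\,1/y\big),\qquad\delta^*(y)=\inf_{y\leq z\leq1}\delta(z),\qquad h^*(y)=H(y,\delta^*(y)).
\]
Thus $h(y)=H(y,\delta(y))$, and $h^*$ is the least majorant of $h$ for which the associated function $\delta$ is non-decreasing.

\begin{theorem}\label{lower}
For every $x>0$ and every $h:(0,1]\to(0,1/4]$, we have $\px(V_tY_t<h(Y_t)\text{ i.o.})=0$ or $1$, according as
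\[
\int_0^1h^*(y)\Big(1-\frac{g(h^*(y)/y)}{g(1/y)}\Big)\frac{\ud y}y\qquad\text{is finite or infinite.}
\]
If $h$ is non-decreasing, $h^*$ may be replaced by $h$ in this integral.
\end{theorem}

We first collect the properties of $H$ and $\Theta$, together with a maximal inequality of L\'evy--Ottaviani type.

\begin{lemma}\label{H}
\begin{itemize}
\item[a)] $\partial_yH(y,d)=\Theta(y,H(y,d))>0$. Also $H(0+,d)=0$ and $H(y/2,d)\geq H(y,d)/2$.
\item[b)] $H$ decreases in $d$, and $H(y,\theta d)\leq H(y,d)^\theta$ for $0<\theta\leq1$. For $y'\leq y$, the ratio $H(y',d)/H(y,d)$ is non-increasing in $d$.
\item[c)] $\Theta(y,k)\leq2\Theta(y,k')$ for $k\leq k'\leq1/2$.
\item[d)] For $z\leq x$, $\ \px\big(yL_y<H(y,d)\text{ for some }y\in(0,z]\big)\leq4H(z,d)$.
\end{itemize}
\end{lemma}
\Proof The formula in a) comes from differentiation, and the last inequality from the monotonicity of $u_d$. Since $u_d(\lambda)\to\infty$ as $\lambda\to\infty$ unless $u_d$ is bounded, the inequality $-\log H(y,d)\geq d\,g(u_d(1/y))$ shows that $H(0+,d)=0$.

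For b), note that $\partial_d\log H(y,d)=-g(u_d(1/y))$ increases in both $d$ and $y$, and that $H(y,0+)=1$. For c), the function $\Theta(y,k)=k/y-\psi(k/y)/g(1/y)$ is concave in $k$ and vanishes at $k=1$.

For d), since $L$ is monotone and $u_d$ is continuous, it suffices to let $y$ range over a finite subset of $(0,z]$. Let $F_y$ be the event that $y$ is the smallest point of this set with $L_y<u_d(1/y)$. It depends only on the path after $T_y$. Put $S=T_y-T_z$ and $G_y=\{u_S(1/y)\leq2/z\}$. By (\ref{split}),
\[
\px(G_y^c)\,\px(L_y>1/y)\leq\px(L_z>2/z),
\]
so $\px(G_y)\geq1-e^{-1}>1/2$. On $F_y\cap G_y$ we have $L_z<u_d(u_S(1/y))\leq2u_d(1/z)$. The events $F_y$ are disjoint and each is independent of $G_y$. Hence $\sum_y\px(F_y)\leq2\px(zL_z<2H(z,d))\leq4H(z,d)$.\QED

\noindent{\it Proof of Theorem \ref{lower}:} We may take $x=1$. If $Y_t=y$, then $L_y\leq V_t$, with equality for $t=T_y$. So the event in the theorem is that $yL_y<h(y)$ for some arbitrarily small $y$. Since $H$ increases in $y$, we have $h\leq h^*\leq1/4$ and $\delta^*>0$.

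\medskip\noindent{\it Step 1: discretisation.}
Let $y_0=1$, and define recursively
\[
d_n=\delta^*(y_n),\qquad p_n=H(y_n,d_n),\qquad H(y_{n+1},d_n)=p_n/2.
\]
By a), $y_{n+1}\leq y_n/2$. Also $d_{n+1}\leq d_n$, so b) gives $H(y_n,d_{n+1})\leq2p_{n+1}\leq1/2$. On $[y_{n+1},y_n]$ we have $H(y,d_n)\leq h^*(y)\leq H(y,d_{n+1})$. By a) and c),
\[
p_n/4\leq\int_{y_{n+1}}^{y_n}\Theta(y,h^*(y))\,\ud y\leq4p_{n+1}.
\]
So the integral in the theorem is finite if and only if $\sum p_n<\infty$.

\medskip\noindent{\it Step 2: the convergent case.}
By d), the probability that $yL_y<h(y)$ for some $y\in[y_{n+1},y_n]$ is at most $4H(y_n,d_{n+1})\leq8p_{n+1}$. The Borel--Cantelli lemma applies.

\medskip\noindent{\it Step 3: the divergent case.}
Let $\sum p_n=\infty$, and call $n\geq1$ {\it good} if $p_n>\frac34p_{n-1}$. The sum of $p_n$ over good $n$ is still infinite. For good $n$ we have $d_n<d_{n-1}$, so $d_n$ is the infimum of $\delta$ over $[y_n,y_{n-1})$. Choose $z_n$ in this interval with $\delta_n:=\delta(z_n)$ so close to $d_n$ that
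\[
q_n:=h(z_n)=H(z_n,\delta_n)\geq p_n/2.
\]
Let $B_n=\{q_n/2<z_nL_{z_n}<q_n\}$. Then $q_n/4\leq\p_1(B_n)\leq q_n/2$. The event that infinitely many $B_n$ occur is terminal, so it suffices to verify the hypothesis of (KS).

Let $n<m$ be good and put $k=m-n$. Since $\delta_n\geq d_i$ for all $i\geq n$, b) gives
\begin{equation}\label{halve}
H(z_m,\delta_n)\leq H(y_{m-1},\delta_n)\leq2^{1-k}H(y_n,\delta_n)\leq2^{1-k}q_n .
\end{equation}
Define $\theta>0$ by $H(z_m,\theta\delta_n)=q_m/2$. If $\theta\geq1$, then (\ref{halve}) gives $\p_1(B_n\cap B_m)\leq2^{1-k}q_n$.

Suppose now that $\theta<1$. By b) and (\ref{halve}),
\begin{equation}\label{qm}
q_m\leq2\,(2^{1-k}q_n)^\theta .
\end{equation}
Let $S=T_{z_m}-T_{z_n}$. On $B_n\cap B_m$ we have $u_{S+\theta\delta_n}(1/z_m)<L_{z_n}<u_{\delta_n}(1/z_n)$. Hence the event
\[
G=\big\{u_S(1/z_m)<u_{(1-\theta)\delta_n}(1/z_n)\big\}
\]
occurs. This event is independent of $L_{z_m}$. By (\ref{split}) and b),
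\[
\p_1(G)\,\p_1(L_{z_m}\leq1/z_m)\leq\p_1\big(z_nL_{z_n}<H(z_n,(1-\theta)\delta_n)\big)\leq q_n^{1-\theta}.
\]
It follows that
\begin{equation}\label{corr}
\p_1(B_n\cap B_m)\leq\p_1(G)\p_1(B_m)\leq q_m\,q_n^{1-\theta}.
\end{equation}

Write $\ell_n=\log(1/q_n)>1$. We distinguish three cases.
\begin{itemize}
\item If $\theta\leq1/\ell_n$, then (\ref{corr}) is at most $e\,q_nq_m$.
\item If $\theta\geq1/2$, then by (\ref{qm}) it is at most $Cq_n2^{-k/2}$.
\item If $1/\ell_n<\theta<1/2$, then (\ref{qm}) gives $(k-1)\theta\log2\leq\ell_m+\log2$. So $k\leq C(\ell_n\vee\ell_m)^2$, that is, $q_n\wedge q_m\leq e^{-c\sqrt k}$. Then (\ref{corr}) is at most $q_mq_n^{1/2}\leq(q_n\vee q_m)(q_n\wedge q_m)^{1/2}$.
\end{itemize}
In every case $\p_1(B_n\cap B_m)\leq Cq_nq_m+C(q_n+q_m)e^{-c\sqrt{m-n}}$, and (KS) applies.

\medskip\noindent{\it Step 4: monotone $h$.}
By c), $\int\Theta(y,h)\ud y\leq2\int\Theta(y,h^*)\ud y$. For the converse, suppose that $h$ is non-decreasing. Then so is $h^*$. Indeed, let $y'<y$. We have $h^*(y')=\sup_{z\geq y'}H(y',\delta(z))$. The terms with $z\geq y$ are at most $h^*(y)$, and those with $z\leq y$ are at most $h(z)\leq h(y)$.

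If $y$ is a continuity point of $h$ with $h(y)<h^*(y)$, then $\delta^*$ is constant near $y$. By a), $\Theta(y,h^*(y))=(h^*)'(y)$ at such a point. These points therefore contribute at most $1/4$ to the integral, and $\int\Theta(y,h^*)\ud y\leq\int\Theta(y,h)\ud y+1/4$.\QED

The concavity of $g$ gives the lower bound
\begin{equation}\label{thlow}
\Theta(y,k)\geq\frac34\,\frac ky\,\frac{g'(1/y)}{y\,g(1/y)},\qquad k\leq1/4 .
\end{equation}
When $g$ grows at a polynomial rate, this reduces the test to its classical form.

\begin{corollary}\label{classical}
Suppose that $\liminf_{\lambda\to\infty}\lambda\psi'(\lambda)/\psi(\lambda)>1$, and let $f$ be positive and non-increasing. Then $\px(Y_t<f(V_t)\text{ i.o.})=0$ or $1$, according as $\int^\infty f(v)\ud v$ is finite or infinite.
\end{corollary}
\Proof We may assume that $f(\infty)=0$. Let $\ell(y)=\sup\{v:f(v)>y\}$. Then $\int_{0+}\ell$ and $\int^\infty f$ converge together.

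If $Y_t<f(V_t)$ and $Y_t\in[2^{-n-1},2^{-n}]$, then $L_{2^{-n}}\leq\ell(2^{-n-1})$. This has probability at most $2^{-n}\ell(2^{-n-1})$, which settles the convergent case.

In the divergent case take $h(y)=y\ell(y)\wedge\frac14$ for small $y$. As $\ell$ is monotone, $\int_{0+}h(y)\ud y/y=\infty$. The hypothesis says that $\lambda g'(\lambda)/g(\lambda)\geq c$ for large $\lambda$. So (\ref{thlow}) and Theorem \ref{lower} show that $V_t<\ell(Y_t)$ i.o., and hence $Y_t<f(V_t)$ i.o.\QED

\subsection{Laws of the iterated logarithm.}

\begin{theorem}\label{lil}
For every $x>0$, $\px$-almost surely,
\[
\limsup_{t\uparrow T}\frac{V_tY_t}{\log\log g(V_t)}=\limsup_{t\uparrow T}\frac{V_t\uY_t}{\log\log g(V_t)}=\limsup_{t\uparrow T}\frac{V_t(Y_t-\uY_t)}{\log\log g(V_t)}=1
\]
and
\[
\liminf_{t\uparrow T}\frac{\log(V_tY_t)}{\log\log g(V_t)}=-1 .
\]
\end{theorem}
\Proof For $h=k\log r$, both integrals of Theorem \ref{upper} lie between constant multiples of $\int^\infty r^{-k}\log r\,\ud r$ and $\int^\infty r^{-k}(\log r)^2\ud r$. This gives the first two upper limits.

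For the lower limit, let $s=\log(1/y)$ and $\varrho(s)=r(e^s)$. The function $\varrho$ is increasing and $1$-Lipschitz. Take $h=\varrho^{-k}$ for small $y$ in Theorem \ref{lower}. By (\ref{thlow}), the integral diverges for $k=1$. On the other hand, its tail is at most
\[
\int^\infty\varrho(s)^{-k}\big(\varrho(s)-\varrho(s-k\log\varrho(s))\big)\ud s .
\]
If $s'\leq s\leq s'+k\log\varrho(s)$ and $s'$ is large, the Lipschitz property gives $s-s'\leq C\log\varrho(s')$. By Fubini's theorem the last integral is at most $C+C\int^\infty\varrho^{-k}\log\varrho\,\ud\varrho$, which is finite for $k>1$. Hence
\[
\liminf_{t\uparrow T}\frac{\log(V_tY_t)}{\log r(1/Y_t)}=-1.
\]
Finally $|r(V_t)-r(1/Y_t)|\leq|\log(V_tY_t)|$, so the bounds already proved give $r(1/Y_t)\sim r(V_t)$.

It remains to prove the lower bound for $Y-\uY$. Fix $\epsilon>0$. For large $n$, define $y_n$ by $g(1/y_n)=(n!)^5$, and let
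\[
\sigma_n=\inf\{t\geq T_{y_n}:Y_t-\uY_t>\uY_t/\epsilon\},\qquad G_n=\{\sigma_n<T_{y_{n+1}}\}.
\]
The event in (\ref{draw}) is unaffected by Lamperti's time change. So (\ref{W}) and (\ref{draw}) give $\px(G_n)\to1$. On $G_n$ put
\[
E_n=V_{\sigma_n}Y_{\sigma_n},\qquad S_n=T_{y_{n+2}}-\sigma_n,\qquad E_n'=Y_{\sigma_n}\,u_{S_n}(1/y_{n+2}).
\]
By Lemma \ref{V}, $E_n$ is exponential with mean $1$ given $G_n$. Hence the event
\[
D_n=\big(G_n\cap\{E_n>2\log n\}\big)\cup\big\{y_{n+2}L_{y_{n+2}}\notin[n^{-2},n^2]\big\}
\]
has probability at most $3n^{-2}$. On $G_n\setminus D_n$ we have $Y_{\sigma_n}\geq y_{n+1}$, and so
\begin{equation}\label{gV}
g(V_{\sigma_n})\leq2(\log n)((n+1)!)^5,\qquad g(L_{y_{n+2}})\geq n^{-2}((n+2)!)^5 .
\end{equation}
Apply Lemma \ref{flow} with $v=V_{\sigma_n}$, $w=L_{y_{n+2}}$ and $w(1+\theta)=1/y_{n+2}$. Here $t=S_n$ and $\gamma\leq2n^{-3}\log n$. We get $|E_n'/E_n-1|\leq n^2\gamma$. So $|E_n'-E_n|\leq1$ on $G_n\setminus D_n$ for large $n$.

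The event $C_n=G_n\cap\{E_n'>\log n-1\}$ therefore has probability at least $\px(G_n)/n-3n^{-2}$. It depends only on the path between $T_{y_n}$ and $T_{y_{n+2}}$, so the events $C_{2n}$ are independent. By the Borel--Cantelli lemmas, $C_n\setminus D_n$ occurs for infinitely many $n$. For these $n$,
\[
V_{\sigma_n}(Y_{\sigma_n}-\uY_{\sigma_n})\geq\frac{E_n}{1+\epsilon}\geq\frac{\log n-2}{1+\epsilon},
\]
while $\log\log g(V_{\sigma_n})\leq(1+o(1))\log n$ by (\ref{gV}). Letting $\epsilon\downarrow0$ completes the proof.\QED

\section{Self-similar CB-processes and other examples.}

\subsection{The stable case.}
Let $\psi(\lambda)=c_+\lambda^\alpha$ with $1<\alpha\leq2$. Then $V_{T-t}=1/c_t$, where $c_t=(c_+(\alpha-1)t)^{1/(\alpha-1)}$, and $\phi(v,k)=k^{\alpha-1}$. Theorem \ref{upper} takes the following form.

\begin{corollary}
Let $k(t)\geq1$ be non-increasing. Then $\px(Y_{T-t}>c_tk(t)\text{ i.o.\ as }t\downarrow0)=0$ or $1$, according as
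\[
\int_{0+}k(t)^\alpha e^{-k(t)}\frac{\ud t}t\qquad\text{is finite or infinite.}
\]
The same holds for $\uY$, with $k(t)^\alpha$ replaced by $k(t)$.
\end{corollary}

This sharpens Theorems 5 and 6 of \cite{KP}, whose Theorem 4 is the stable case of Corollary \ref{classical}. (The factor $(\log\log(1/t))^{1-\alpha}$ in the first arXiv version of \cite{KP} should read $\log\log(1/t)$, as it does in \cite{BP}.) For $\alpha=2$ the time reversed process is a multiple of a squared Bessel process of dimension four. We then recover the classical test of Kolmogorov, Dvoretzky and Erd\H os. The future infimum of Bessel processes is treated in \cite{KLS}.

\subsection{Second order terms.}
Write $\log_n$ for the $n$-fold logarithm. Taking $h=\log r+k\log\log r$ in Theorem \ref{upper} ii) gives, for every $\psi$,
\[
\limsup_{t\uparrow T}\frac{V_t\uY_t-\log_2g(V_t)}{\log_3g(V_t)}=2\qquad\text{a.s.}
\]
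If $\psi$ is regularly varying at $\infty$ with index $\alpha\in[1,2]$, then Potter's bounds give $\phi(v,h(v))=h(v)^{\alpha-1+o(1)}$ for this $h$. By Theorem \ref{upper} i), the corresponding upper limit for $Y$ is then $\alpha+1$.

\subsection{Mechanisms of index one.}
Let $\beta=0$ and $\Pi(x,\infty)=a\,x^{-1}(\log(1/x))^{a-1}$ for small $x$, with $a>1$. Then $g(\lambda)\sim(\log\lambda)^a$ and Grey's condition holds. Since $\log\log g(v)\sim\log_3v$, Theorem \ref{lil} shows that the upper limit in (\ref{BPlil}) equals $0$. The classical lower test fails as well. The function $f(v)=1/(v\,r(v)^2)$ has a divergent integral, yet by Theorem \ref{lil} we have $Y_t\geq f(V_t)$ for all $t$ close to $T$.

Finally, consider Neveu's process, whose mechanism is $\lambda\log\lambda$. Conditioned to tend to $0$, it has mechanism $(1+\lambda)\log(1+\lambda)$, which does not satisfy Grey's condition. Here $1+V_t=(1+\Lambda)^{e^t}$, so $\log\log g(V_t)\sim\log t$. Neveu's almost sure limit $\Xi=\lim e^{-t}\log Y_t$ (see \cite{FM}) equals $-\log(1+\Lambda)$. Theorem \ref{lil} refines this limit: almost surely on $\{Y_t\to0\}$,
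\[
\limsup_{t\to\infty}\frac{Y_t\,e^{-\Xi e^t}}{\log t}=1,\qquad\liminf_{t\to\infty}\frac{\log Y_t-\Xi e^t}{\log t}=-1 .
\]

\end{document}
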